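\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fE}{\mathfrak E}
\newcommand{\pair}[2]{\langle #1,{#2}^\vee\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Invariant Hilbert schemes and Serre relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

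\begin{abstract}
The invariant Hilbert scheme attached to a free saturated monoid of dominant weights is known to be smooth at its horospherical point, and its non-degenerate part is an affine space. We give an elementary proof. It deforms a single vector and lifts the Serre relations in its annihilator. Neither wonderful varieties nor the list of spherical roots are used, and the tangent space is not computed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected reductive complex group $G$ and linearly independent dominant weights $\lambda_1,\ldots,\lambda_s$ which generate a saturated monoid. The orbit closure $X_0$ of the sum of the corresponding highest weight vectors is a multi-cone over a flag variety. It is a point of an \textsl{invariant Hilbert scheme} in the sense of Alexeev and Brion~\cite{AB}.

The smoothness of this scheme at $X_0$ is due to Jansou~\cite{Js} for $s=1$ and to Bravi and Cupit-Foutou~\cite{BC1} in general. They determine the tangent space and then obtain enough deformations from the classification of wonderful varieties of rank one, respectively of strict wonderful varieties~\cite{BC2}. Avdeev and Cupit-Foutou~\cite{AC} treat non-free monoids as well, using the classification of spherical varieties.

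In~\cite{C1}, Cupit-Foutou proposed to deduce the theorem from the vanishing of the obstruction space $(T^2_{X_0})^G$, and she developed this method in~\cite{C2} for the monoids attached to spherical systems. It starts from the list of tangent weights and computes a Lie algebra cohomology group type by type. For an arbitrary free saturated monoid, moreover, this obstruction space need not vanish; \textsl{see} Remark~\ref{example}.

Here we prove the theorem directly. We deform the sum of highest weight vectors, order by order, so that each simple root vector $e_\alpha$ deforms to an element $b_\alpha$ of its annihilator. The obstruction is the failure of the Serre relations among the $b_\alpha$ to lift. An $\mathfrak{sl}_2$-argument shows that only the relations attached to one suitable root $\alpha$ matter, and we put this single $b_\alpha$ in a normal form. Apart from generalities on Hilbert schemes, we use Serre's presentation, Kostant's theorem in degree one and elementary properties of roots. Dynkin types occur only in Lemma~\ref{large}. The applications to wonderful varieties discussed in~\cite{C1} are not considered.

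Several ideas are borrowed. The beginning of Lemma~\ref{tangent} and its third assertion are adapted from~\cite[Section~3]{BC1}. Kostant's theorem is applied to obstructions in~\cite{C1}. Generators such as the $b_\alpha$, with their Serre-type relations, are familiar from symmetric pairs and their generalizations~\cite{Ko,RV}; \textsl{see} also~\cite{El} for model varieties. Lemma~\ref{serre}(ii) is a variant of Demazure's argument for Bott's theorem~\cite{De}, and Lemma~\ref{normal} imitates the local structure theorem~\cite{BLV}.

\bigbreak
\noindent\textbf{Main notation.}
We work over $\C$. Fix opposite Borel subgroups $B$, $B^-$ of $G$ and put $T=B\cap B^-$. Lie algebras are denoted by gothic letters, and $\fu$ is the Lie algebra of the unipotent radical of $B$. We write $S$ for the set of simple roots, $\Lambda^+$ for the set of dominant weights, $V(\lambda)$ for the simple module with highest weight vector $v_\lambda$, and $(\,,)$ for a Weyl group invariant scalar product. Each positive root $\mu$ has an $\mathfrak{sl}_2$-triple $(e_\mu,h_\mu,f_\mu)$. For distinct $\alpha,\beta\in S$, set
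$$
n_{\alpha\beta}=1-\pair{\beta}{\alpha}.
$$

\section{Invariant Hilbert schemes}

\subsection{Definitions and setting}

Let $\lambda_1,\ldots,\lambda_s$ be linearly independent dominant weights. We assume that the monoid $\Gamma$ they generate is \textsl{saturated}, that is, $\Z\Gamma\cap\Lambda^+=\Gamma$. Put
$$
V=V(\lambda_1)\oplus\ldots\oplus V(\lambda_s),\qquad
v_0=v_{\lambda_1}+\ldots+v_{\lambda_s},\qquad X_0=\overline{Gv_0}.
$$
A \textsl{family of type $\Gamma$} over a scheme $Y$ is a closed $G$-subscheme of $V\times Y$ whose sheaf of functions has the form $\bigoplus_{\lambda\in\Gamma}\mathcal R_\lambda\otimes V(\lambda)^*$, with each $\mathcal R_\lambda$ invertible on $Y$.

\begin{theorem}[{\cite[Theorem~1.7, Corollary~1.17, Theorem~2.7]{AB}}]\label{AB}
Families of type $\Gamma$ are represented by a quasi-projective scheme $\Hilb^G_\Gamma$. The subvarieties with non-zero projection to every $V(\lambda_i)$ are parameterized by a connected affine open subscheme $\Hilb^G_{\underline\lambda}$. The adjoint torus acts on the latter, and $X_0$ is a fixed point contained in every orbit closure.
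\end{theorem}

\subsection{The tangent space}

Let $H$ be the stabilizer of $v_0$ and let $M=\fg v_0$. By~\cite[Proposition~1.13]{AB}, the tangent space at $X_0$ is the space of $G$-invariant sections of the normal sheaf of $X_0$ in $V$. Since $Gv_0$ is dense in $X_0$, evaluation at $v_0$ is an injection
\begin{equation}\label{evaluation}
T_{X_0}\Hilb^G_\Gamma\hookrightarrow (V/M)^H.
\end{equation}

Let $S^p$ be the set of simple roots orthogonal to $\Gamma$. Let $P\supset B$ be the corresponding parabolic subgroup, $L\supset T$ its Levi subgroup, and $\fg=\fn^-\oplus\fl\oplus\fn$ the associated decomposition. The elements of $\Z\Gamma$ are characters of $P$, and $H$ is their common kernel. Put $L_0=L\cap H$. We have $\fg=\fh\oplus\fm$ with $\fm=\mathfrak a\oplus\fn^-$, for a suitable subspace $\mathfrak a$ of the center of $\fl$.

We let $P$ act on $V$ by the \textsl{normalized action}, which on $V(\lambda_i)$ is the usual one twisted by $-\lambda_i$. Weights and $L$-invariants in $V$ always refer to this action, whereas $xw$, for $x\in\fg$ and $w\in V$, keeps its usual meaning. Then $v_0$ is $P$-fixed and the map $\fg\otimes V\to V$ is $P$-equivariant. The weights of $V$ lie in $-\N S$, and the weight space of weight zero is $\mathfrak tv_0\subset M$.

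Let $\Sigma$ be the set of those $\sigma$ such that $-\sigma$ is a weight of $(V/M)^H$. These are non-zero elements of $\Z\Gamma\cap\N S$. A sum of two or more elements of $\Sigma$, with repetitions allowed, will be called \textsl{decomposable}.

\subsection{Obstructions and smoothness}

\begin{theorem}\label{smoothness}
The point $X_0$ is a smooth point of $\Hilb^G_{\underline\lambda}$, and the dimension there is $\dim (V/M)^H$.
\end{theorem}

\begin{corollary}
The scheme $\Hilb^G_{\underline\lambda}$ is isomorphic to an affine space.
\end{corollary}

\begin{proof}
The singular locus is closed, stable under the adjoint torus, and misses $X_0$. It is therefore empty, by Theorem~\ref{AB}. By the slice theorem~\cite{Lu}, a smooth affine variety on which a torus acts with a fixed point as its only closed orbit is a module for this torus.
\end{proof}

By a \textsl{graded algebra} we mean a commutative $\C$-algebra $A=\bigoplus_{\chi\in\N\Sigma}A_\chi$ with $A_0=\C$. The other components span an ideal $A_+$. The group $L$ acts on $A_\chi$ by the character $\chi$.

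\begin{definition}
A vector $v\in(V\otimes A)^L$ is \textsl{admissible} if $v\equiv v_0$ modulo $A_+$ and $\fg v\subset(\fm\otimes A)v$.
\end{definition}

Theorem~\ref{smoothness} will follow from the next statement. Both are proved in Section~\ref{Proofs}.

\begin{proposition}\label{lifting}
Let $A'$ be a finite dimensional graded algebra and let $0\neq\eta\in A'_\gamma$ satisfy $\eta A'_+=0$. If $\gamma$ is decomposable, then every admissible vector over $A=A'/\C\eta$ lifts to an admissible vector over $A'$.
\end{proposition}

\begin{remark}\label{example}
The space $(T^2_{X_0})^G$ can be non-zero, contrary to what is asserted in~\cite{C1}. Take $G=\mathrm{SL}_3$, $S=\{\alpha,\beta\}$, $s=1$ and $\lambda_1=\alpha+\beta$, so that $V=\fg$. Bott's theorem gives $H^1(Gv_0,\mathcal O)=0$. The exact sequence describing $T^2_{X_0}$ in~\cite[Section~2.3]{C1} then yields $(T^2_{X_0})^G=H^1(\fu,V/M)^{T\cap H}$. Since $e_\alpha,e_\beta\in M$, every assignment $e_\alpha\mapsto xf_\beta$, $e_\beta\mapsto yf_\alpha$ with $x,y\in\C$ extends to a cocycle of weight $-2\lambda_1$. The coboundaries of this weight form only a line. This remark is not used below.
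\end{remark}

\section{Proofs}\label{Proofs}

\subsection{Auxiliary lemmas}

We quote three classical facts.

\smallbreak\noindent(S)\enspace
The Lie algebra $\fu$ is presented by the generators $e_\alpha$, $\alpha\in S$, and the relations $(\ad e_\alpha)^{n_{\alpha\beta}}e_\beta=0$ \cite[Chap.~VIII, \S4]{Bo}.

\smallbreak\noindent(K)\enspace
For the usual action of $T$, the weights of $H^1(\fu,V(\lambda))$ are $\lambda-(\pair{\lambda}{\alpha}+1)\alpha$, $\alpha\in S$ \cite{K}.

\smallbreak\noindent(D)\enspace
In an irreducible root system, a dominant root is orthogonal to all simple roots but one, except in type $\mathsf A_r$, $r\geq2$. In that type it is orthogonal to all but the two ends of the diagram \cite[Chap.~VI, Planches]{Bo}.

\smallbreak
Let $J_i$ be the set of simple roots orthogonal to all $\lambda_j$ with $j\neq i$, and let $S_i=J_i\setminus S^p$. The sets $S_i$ are pairwise disjoint. They are non-empty, for otherwise $k\sum_{j\neq i}\lambda_j-\lambda_i$ would be dominant for large $k$, against saturation. Let $\Phi_i$ be the set of positive roots whose support lies in $J_i$ and meets $S_i$. The space $M_i=M\cap V(\lambda_i)$ is spanned by $v_{\lambda_i}$ and the $f_\epsilon v_0$ with $\epsilon\in\Phi_i$.

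We write elements of $\Z\Gamma$ as $\chi=\sum\chi_i\lambda_i$. The following two observations are used constantly.

\smallbreak\noindent(A)\enspace
On $\Z J_i$ we have $(\chi,\cdot)=\chi_i(\lambda_i,\cdot)$. Hence $(\chi,\epsilon)$ has the sign of $\chi_i$ for all $\epsilon\in\Phi_i$, and $\Z\Gamma\cap\Z J_i$ has rank at most one.

\smallbreak\noindent(B)\enspace
If $0\neq\chi\in\Z\Gamma\cap\N S$, then $\chi_i>0$ for some $i$, because $(\chi,\chi)=\sum\chi_i(\lambda_i,\chi)$. For each such $i$ we have $S_i\subset\supp\chi$, by (A).

\smallbreak
Let $P_i$, $L_i$, $\fn_i$, $\fn_i^-$ be attached to $J_i$ as $P$, $L$, $\fn$, $\fn^-$ are to $S^p$. The normalized action on $V/V(\lambda_i)$ extends to $P_i$, which fixes the image of $v_0$. Therefore
$$
N_i=V/(M+V(\lambda_i))
$$
is a $P_i$-module.

\begin{lemma}\label{vanishing}
Let $\gamma\in\Z\Gamma$ with $\gamma_i>0$. Then $-\gamma$ is not a weight of $N_i^{\fu}$. If it is a weight of $H^1(\fu,N_i)$, then $\Phi_i$ consists of a single simple root $\alpha$, and $\pair{\gamma}{\alpha}\geq2$.
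\end{lemma}

\begin{proof}
Put $\fu_i=\fu\cap\fl_i$ and consider the $L_i$-modules $E^q=H^q(\fn_i,N_i)$. As $-\gamma$ is not dominant for $L_i$, it is not a weight of $(E^q)^{\fu_i}$. For $q=0$ this is the first assertion. For the second, the inflation-restriction sequence
$$
H^1(\fu_i,E^0)\longrightarrow H^1(\fu,N_i)\longrightarrow (E^1)^{\fu_i}
$$
and (K) give $-\gamma=\mu-k\alpha$, where $\alpha\in J_i$, the weight $\mu$ is dominant for $L_i$, and $k=\pair{\mu}{\alpha}+1$. Thus $\pair{\gamma}{\alpha}=k+1\geq2$. For any other $\zeta\in J_i$, we get $0\leq(\gamma,\zeta)\leq k(\alpha,\zeta)\leq0$. So $\zeta$ lies in $S^p$ and is orthogonal to $\alpha$.
\end{proof}

For $\chi\in\N S$, let $\deg\chi$ be the sum of its coefficients on $S\setminus S^p$. The next lemma is all we need to know about $\Sigma$.

\begin{lemma}\label{tangent}
Let $\sigma\in\Sigma$.
\begin{enumerate}
\item[(i)] We have $\deg\sigma\geq2$.
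\item[(ii)] If $\sigma$ is a multiple of $\alpha\in S$, then $\sigma=2\alpha$, the coroot $\alpha^\vee$ is even on $\Z\Gamma$, and $\Phi_i=\{\alpha\}$ for some $i$.
\item[(iii)] If $\supp\sigma$ is disconnected, then $\sigma$ is a sum of two elements of some $S_i$.
\item[(iv)] If $\zeta\in S$ lies in no $J_j$, then $\pair{\sigma}{\zeta}$ is at most the coefficient of $\zeta$ in $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $i$ with $\sigma_i>0$. A non-zero vector of weight $-\sigma$ in $(V/M)^H$ maps to zero in $N_i$, by Lemma~\ref{vanishing}. So it is represented by an $L$-eigenvector $w\in V(\lambda_i)\setminus M_i$ with $\fu w\subset M_i$. There is $\alpha\in S\setminus S^p$ with $e_\alpha w\neq0$, whence
$$
\sigma=\alpha+\delta,\qquad\delta\in\Phi_i\cup\{0\}.
$$
If $\delta=0$, then $\alpha\in S_i$ by (B), and $w\in\C f_\alpha v_{\lambda_i}\subset M_i$, which is false. This proves (i).

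In (ii), we must have $\delta=\alpha$. Then $S_i=\{\alpha\}$ by (B), and $\alpha$ is orthogonal to $S^p$, so $\Phi_i=\{\alpha\}$. The integer $\pair{\lambda_i}{\alpha}$ divides $\pair{\sigma}{\alpha}=4$. It is not $1$, since $w\in\C f_\alpha^2v_{\lambda_i}$. Hence it is even.

In (iii), $\alpha$ is orthogonal to $\supp\delta$. As $e_\alpha w$ is not a highest weight vector, there is $\zeta\in\supp\delta$ with $e_\alpha e_\zeta w=e_\zeta e_\alpha w\neq0$. Then $e_\zeta w\neq 0$, so $\alpha+(\delta-\zeta)\in\Phi_i$. Roots have connected support, hence $\delta=\zeta$ and $\alpha\in S_i$.

In (iv), we may assume $\zeta\in\supp\sigma$, so that $\zeta=\alpha\notin\supp\delta$. By (iii), $\supp\sigma$ is connected. Thus $(\delta,\alpha)<0$ and $\pair{\sigma}{\alpha}\leq1$.
\end{proof}

The weight of a non-trivial obstruction will turn out to have the form
\begin{equation}\label{shape}
\gamma=n\alpha+\beta+\epsilon,\qquad \alpha\neq\beta\in S,\quad n=n_{\alpha\beta},\quad\epsilon\in\Phi_i\cup\{0\}.
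\end{equation}
The next two lemmas serve to exclude such weights. Note that (\ref{shape}) implies
$$
\pair{\gamma}{\alpha}=n+1+\pair{\epsilon}{\alpha}.
$$

\begin{lemma}\label{small}
Let $\gamma$ be decomposable and of the form~(\ref{shape}), with $\gamma_i>0$. Then $\pair{\gamma}{\zeta}\geq2$ for some $\zeta\in S_1\cup\ldots\cup S_s$.
\end{lemma}

\begin{proof}
Suppose not. Then $\gamma_i=1$, and $\pair{\gamma}{\zeta}\leq 1$ on every $J_j$. Applying Lemma~\ref{tangent}(iv) to the remaining simple roots, we get $\pair{\gamma}{\alpha}\leq n$ and $\pair{\gamma}{\beta}\leq1$. The first inequality says that $(\epsilon,\alpha)<0$. In particular $\epsilon\neq0$, and $(\gamma,\epsilon)>0$ by (A).

Write $\gamma=\alpha+\beta'+\epsilon$ with $\beta'=s_\alpha\beta=\beta+(n-1)\alpha$. Pairing with $\epsilon^\vee$ shows that $(\beta',\epsilon)\geq0$. With $k=-\pair{\alpha}{\beta}$ we have ${\beta'}^\vee=\beta^\vee+k\alpha^\vee$, and therefore
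$$
k+2\leq\pair{\gamma}{\beta'}\leq1+k\pair{\gamma}{\alpha}.
$$
Hence $2\leq\pair{\gamma}{\alpha}\leq n$, so $\alpha$ lies in no $J_j$. Also $(\beta,\epsilon)>(\beta',\epsilon)\geq0$, so $\beta\in J_i$. Thus $\supp\gamma$ meets no $S_j$ with $j\neq i$. By (B), every summand $\sigma\in\Sigma$ of $\gamma$ has $\sigma_i>0$. This gives $\gamma_i\geq2$, a contradiction.
\end{proof}

For $\alpha\in S_i$, let $D(\alpha)$ be the set of roots $\delta\in\Phi_i$ such that:
\begin{itemize}
\item[-] $\alpha+\delta\in\N\Sigma$;
\item[-] $\delta+\zeta$ is a root for no $\zeta\in S^p$;
\item[-] if $\alpha+\delta$ is a root, then so is $\alpha+\delta+\zeta$ for some $\zeta\in S^p$.
\end{itemize}
These are the roots which will survive in the normal form of Lemma~\ref{normal}.

\begin{lemma}\label{large}
Let $\gamma\in\Z\Gamma$ be of the form~(\ref{shape}), with $\alpha\in S_i$ and $m=\pair{\gamma}{\alpha}\geq2$. Let $\delta\in D(\alpha)\setminus\{\alpha\}$. Then $\tau=\gamma-\alpha-\delta$ is not a non-zero element of $\N\Sigma$.
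\end{lemma}

\begin{proof}
Suppose it is, so that $\deg\tau\geq2$. Put $\sigma=\alpha+\delta$. By (A) and (B), $\sigma$ pairs positively with $\Phi_i$ and is dominant for $J_i$, and the form $(\gamma,\cdot)$ is proportional to $(\sigma,\cdot)$ on $\Z J_i$. Let $K$ be the connected component of $J_i$ which supports $\delta$.

\smallbreak
\textsl{Case 1: $\sigma$ is a root.}
Its sum with some orthogonal root $\zeta\in S^p$ is a root. So $K$ is of type $\mathsf B$, $\mathsf C$ or $\mathsf F$, and $\sigma$ is short. The integers $\pair{\alpha}{\sigma}$ and $\pair{\delta}{\sigma}$ are positive with sum $2$, so both equal $1$, and $\alpha$, $\delta$ are short too. Hence $\delta^\vee=\sigma^\vee-\alpha^\vee$ and $\pair{\gamma}{\delta}=m$. By (D), $(\beta,\sigma)\leq0$. Now (\ref{shape}) gives
$$
\pair{\epsilon}{\delta}=m+1-\pair{\beta}{\sigma}\geq3,
$$
which is impossible in these types.

\smallbreak
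From now on $\sigma$ is not a root, so $(\delta,\alpha)\geq0$. Then $\delta=\sigma-\alpha$ is dominant for $J_i$ and pairs positively with every neighbor of $\alpha$ in $J_i$.

\smallbreak
\textsl{Case 2: $(\delta,\alpha)>0$.}
Since $\delta\neq\alpha$, the root $\alpha$ has a neighbor $\zeta$ in $K$. By (D), $K=\{\alpha,\zeta\}$ is of type $\mathsf A_2$ and $\sigma=2\alpha+\zeta$. Thus $\zeta\in S^p$ and, by (B), $\Phi_i=\{\alpha,\delta\}$. The equality $(\gamma,\zeta)=0$ reads $n=\pair{\beta+\epsilon}{\zeta}$. If $\beta=\zeta$, it gives $\epsilon=0$ and $\tau=0$. Otherwise it gives $n=1$, $\epsilon=\delta$ and $\tau=\beta$. Both contradict $\deg\tau\geq2$.

\smallbreak
\textsl{Case 3: $(\delta,\alpha)=0$.}
We first check that $\delta$ is the highest root of $K$. If not, $\delta+\zeta$ is a root for some $\zeta\in K$, and necessarily $\zeta\in S_i\setminus\{\alpha\}$. Then $(\delta,\zeta)\geq(\sigma,\zeta)>0$, so $\pair{\delta+\zeta}{\zeta}\geq3$. Hence $K$ is of type $\mathsf G_2$ and $\pair{\delta}{\zeta}=1$. It follows that $\delta$ is not simple and that $(\alpha,\zeta)=0$, so $\alpha\notin K$. The summands of $\sigma$ in $\Sigma$ are proportional to $\sigma$ by (A), and $\alpha$ has coefficient $1$ in $\sigma$. Thus $\sigma\in\Sigma$, against Lemma~\ref{tangent}(iii).

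So $\delta^\vee$ is at most $1$ on all other roots supported in $J_i$. Since $\pair{\sigma}{\delta}=\pair{\sigma}{\alpha}=2$, we have
$$
m=\pair{\gamma}{\delta}=\pair{\beta}{\delta}+\pair{\epsilon}{\delta}.
$$
If $\beta\notin J_i$, then $\pair{\beta}{\delta}\leq0$. If $\beta\in J_i$, then $\gamma=\frac m2\sigma$ by (A), so $m\geq3$. In both cases $\beta$ or $\epsilon$ must equal $\delta$.

If $\beta=\delta$, then $n=1$ and $\epsilon=\tau$ is a non-zero multiple of $\alpha+\beta$. This is absurd, as its support is disconnected.

If $\epsilon=\delta\neq\beta$, then $\tau=\beta+(n-1)\alpha$, so $n\geq2$. From $n+1=m=2+\pair{\beta}{\delta}\leq3$ we get $n=2$, $m=3$ and $\beta\in J_i$. Hence $\sigma=2\tau=2\alpha+2\beta$. As $\delta=\alpha+2\beta$ is a root, $\pair{\alpha}{\beta}\leq-2$, so $(\sigma,\beta)\leq0$. Then $\beta\in S^p$ and $\deg\tau=1$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{lifting}}

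Fix $A'$, $\eta$, $\gamma$, $A$ as in the proposition, and an admissible vector $v$ over $A$.

The map $y\mapsto yv$ is injective on $\fm\otimes A$, since it is so modulo $A_+$. Hence the annihilator $\fh_v$ of $v$ in $\fg\otimes A$ is a complement of $\fm\otimes A$, and each $x\in\fh$ has a unique lift $b(x)\in\fh_v\cap(x+\fm\otimes A_+)$. The map $b$ is $L$-equivariant, and it is the identity on $\fl_0$ because $L_0$ fixes $v$. For $\alpha\in S$ put $b_\alpha=b(e_\alpha)$. By Lemma~\ref{tangent}(i), $A_\alpha=0$, so
$$
b_\alpha\in e_\alpha+\fn^-\otimes A_+.
$$
For $y\in(\fn^-\otimes A_+)^L$, the vector $\exp(y)v$ is again admissible. Since $y$ lifts to an $L$-invariant element over $A'$, this vector has an admissible lift if and only if $v$ has one.

\begin{lemma}\label{normal}
Let $\alpha\in S_i$. After finitely many substitutions $v\mapsto\exp(y)v$ as above, we have
\begin{equation}\label{normalform}
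b_\alpha=e_\alpha+\sum_{\delta\in D(\alpha)}a_\delta f_\delta,\qquad a_\delta\in A_{\alpha+\delta}.
\end{equation}
\end{lemma}

\begin{proof}
The map $y\mapsto yv_0$ embeds the $L_i$-module $\fn_i^-$ in $V/V(\lambda_i)$. Choose an $L_i$-equivariant left inverse and regard it as a map $\pi:V\to\fn_i^-$. If $\pi(v)$ vanishes modulo $A_+^k$, which is true for $k=1$, then $\pi(\exp(-\pi(v))v)$ vanishes modulo $A_+^{k+1}$. So we may assume $\pi(v)=0$. Write $b_\alpha=x+z$ with $x\in[\fl_i,\fl_i]\otimes A$ and $z\in\fn_i^-\otimes A$. Then
$$
0=\pi(b_\alpha v)=[x,\pi(v)]+\pi(zv)=\pi(zv).
$$
The map $z\mapsto\pi(zv)$ is the identity modulo $A_+$, so $z=0$.

Thus only roots $\delta\in\Phi_i$ occur in $b_\alpha$. They satisfy the first condition defining $D(\alpha)$ by homogeneity. They satisfy the second because $[f_\zeta,b_\alpha]=b([f_\zeta,e_\alpha])=0$ for $\zeta\in S^p$. If the third fails for $\delta$, then $f_{\alpha+\delta}$ is an $L$-eigenvector. Taking for $y$ a suitable scalar multiple of $a_\delta f_{\alpha+\delta}$ removes the term $a_\delta f_\delta$, and otherwise changes only terms indexed by roots of $\Phi_i$ of greater height. We conclude by induction on the height.
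\end{proof}

We now define the obstruction. Choose any lift $v'\in(V\otimes A')^L$ of $v$. Let $\fE\subset\fg\otimes A'$ be the preimage of $\fh_v$, and define $o:\fE\to V$ by
$$
xv'=\eta\,o(x).
$$
The map $o$ shifts weights by $-\gamma$ and vanishes on the ideal $A'_+\fE$. Writing $\bar x\in\fh$ for the reduction of $x$ modulo $A'_+$, we have
$$
o([x,y])=\bar x\,o(y)-\bar y\,o(x).
$$
The kernel of the surjection $\fE/A'_+\fE\to\fh$ is the image of $\eta\fg$. As $\eta\fh=\eta\fE\subset A'_+\fE$ and $o(\eta x)=xv_0$, the map $o$ identifies this kernel with $M$. The preimage $\fe$ of $\fu$ in $\fE/A'_+\fE$ is therefore an extension of Lie algebras
$$
0\longrightarrow M\longrightarrow\fe\longrightarrow\fu\longrightarrow0.
$$
We say that $\fe$ \textsl{splits} if some $T$-stable subalgebra maps isomorphically onto $\fu$.

\begin{lemma}\label{split}
If $\fe$ splits, then $v$ has an admissible lift.
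\end{lemma}

\begin{proof}
Restricted to a splitting, $o$ is a cocycle $\fu\to V$ of weight $-\gamma$. If it were not a coboundary, (K) would give $\gamma=(\pair{\lambda_j}{\alpha}+1)\alpha$ for some $j$ and $\alpha$. By Lemma~\ref{tangent}(ii), this multiple of $\alpha$ would be both even and odd. So there is $w\in V$ of weight $-\gamma$ with $o(x)-\bar xw\in M$ for all $x\in\fe$.

For $\zeta\in S^p$ we have $e_\zeta v'=0$, hence $e_\zeta w\in M$. As $\gamma$ is a character of $L$, the group $L$ acts on the class of $w$ in $V/M$ by $-\gamma$. Changing $w$ by an element of $M$, we may assume that $v''=v'-\eta w$ is $L$-invariant. For $x\in\fu$, any lift of $b(x)$ to $x+\fm\otimes A'$ sends $v''$ into $\eta M=\eta\fm v''$. Since $\fl_0v''=0$ and $\fg=\fu+\fl_0+\fm$, the vector $v''$ is admissible.
\end{proof}

Given lifts $\hat e_\beta\in\fe$ of the $e_\beta$, $\beta\in S$, always taken of weight $\beta$, put
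$$
\theta_{\alpha\beta}=o\bigl((\ad\hat e_\alpha)^{n_{\alpha\beta}}\hat e_\beta\bigr)\in M.
$$
This vector has weight $n_{\alpha\beta}\alpha+\beta-\gamma$. In particular, (\ref{shape}) holds whenever $\theta_{\alpha\beta}$ is a non-zero element of $M_i$.

\begin{lemma}\label{local}
If $-\gamma$ is not a weight of $H^1(\fu,N_i)$, then the lifts can be chosen so that all $\theta_{\alpha\beta}$ lie in $M_i$.
\end{lemma}

\begin{proof}
The cocycle $\fu\to N_i$ induced by $o$ is the coboundary of the class of some $w\in V$ of weight $-\gamma$. The $x\in\fe$ with $o(x)-\bar xw\in V(\lambda_i)$ form a $T$-stable subalgebra, which maps onto $\fu$ with kernel $M_i$. Choose the lifts in it.
\end{proof}

\begin{lemma}\label{serre}
The extension $\fe$ splits if, for some choice of lifts, one of the following holds:
\begin{enumerate}
\item[(i)] all $\theta_{\alpha\beta}$ vanish;
\item[(ii)] there is $\alpha\in S$ with $\pair{\gamma}{\alpha}\geq2$ and $\theta_{\alpha\beta}=0$ for all $\beta\neq\alpha$.
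\end{enumerate}
\end{lemma}

\begin{proof}
Case (i) follows from (S). In case (ii), let $\mathfrak s$ be the span of $e_\alpha,h_\alpha,f_\alpha$. For $\beta\neq\alpha$, the vectors $(\ad e_\alpha)^je_\beta$ with $0\leq j<n_{\alpha\beta}$ form a basis of a simple $\mathfrak s$-module $W_\beta$. Let $F$ be the free Lie algebra on $\bigoplus_{\beta\neq\alpha}W_\beta$. The kernel $\mathfrak r$ of $F\to\fu$ is a sum of finite dimensional $\mathfrak s$-modules. By hypothesis, the homomorphism
$$
\varphi:F\to\fe,\qquad(\ad e_\alpha)^je_\beta\mapsto(\ad\hat e_\alpha)^j\hat e_\beta,
$$
intertwines the action of $e_\alpha$ with $\ad\hat e_\alpha$. It suffices to prove $\varphi(\mathfrak r)=0$, for then $\C\hat e_\alpha+\varphi(F)$ is a splitting.

The space $\mathfrak r$ is generated under $e_\alpha$ by $T$-weight vectors $r$ with $f_\alpha r=0$. For such a vector, $h_\alpha r=-kr$ with $k\geq0$, and $e_\alpha^{k+1}r=0$. So $x=o(\varphi(r))\in M$ is killed by $e_\alpha^{k+1}$, and its weight $-\epsilon$ satisfies
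$$
p:=\pair{\epsilon}{\alpha}=k+\pair{\gamma}{\alpha}\geq k+2.
$$
Thus $e_\alpha^{p-1}x=0$. If $x\neq0$, then $\epsilon$ is a positive root and $x\in\C f_\epsilon v_0$. In that case $e_\alpha^{p-1}x$ is a non-zero multiple of $h_\alpha v_0$ if $\epsilon=\alpha$, and of $f_{s_\alpha\epsilon+\alpha}v_0$ otherwise. Neither vector is zero, since $\alpha\notin S^p$. Hence $x=0$.
\end{proof}

The next two lemmas verify condition (ii) directly. Any lifts $b'_\beta\in\fg\otimes A'$ of the $b_\beta$, of weight $\beta$, define lifts $\hat e_\beta$. For these, $\theta_{\alpha\beta}=0$ means that $(\ad b'_\alpha)^{n_{\alpha\beta}}b'_\beta\in A'_+\fE$.

\begin{lemma}\label{linear}
Assume~(\ref{normalform}) with $a_\alpha=0$. Assume also that $\gamma-\alpha-\delta\notin\N\Sigma\setminus\{0\}$ whenever $a_\delta\neq0$. Then the lifts can be chosen so that $\theta_{\alpha\beta}=0$ for all $\beta\neq\alpha$.
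\end{lemma}

\begin{proof}
Choose a graded subspace $C$ with $A'=C\oplus\C\eta$, and lift every $b_\beta$ to $b'_\beta\in\fg\otimes C$. By the assumption on weights, the ideal generated by the lifted coefficients $a'_\delta$ lies in $C$.

Fix $\beta\neq\alpha$ and let $x=(\ad b'_\alpha)^{n_{\alpha\beta}}b'_\beta$. Its coefficients lie in $C\cap A'_+$. Put $\mathfrak q=\mathfrak b^-+\C e_\alpha$. The $f_\delta$ with $\delta\neq\alpha$ act trivially on the $\mathfrak q$-module $(\mathfrak q+W_\beta)/\mathfrak q$, so $x\in\mathfrak q\otimes A'$. Let $c$ be the coefficient of $e_\alpha$ in $x$. Then $x-cb'_\alpha$ lies in $\fE$ and in $\mathfrak b^-\otimes(C\cap A'_+)$.

Decompose this element along $\mathfrak b^-\subset\fl_0\oplus\fm$. Since $\fl_0\subset\fE$, its $\fm$-component belongs to $\fE\cap(\fm\otimes A')=\eta\fm$. Having coefficients in $C$, that component is zero. Hence $x\in A'_+b'_\alpha+A'_+\fl_0\subset A'_+\fE$.
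\end{proof}

\begin{lemma}\label{double}
Assume~(\ref{normalform}) with $a_\alpha\neq0$. Then the lifts can be chosen so that $\theta_{\alpha\beta}=0$ for all $\beta\neq\alpha$.
\end{lemma}

\begin{proof}
Put $t=a_\alpha\in A_{2\alpha}$. By Lemma~\ref{tangent}(ii), $\alpha^\vee$ is even on $\Z\Gamma$ and $\Phi_i=\{\alpha\}$. So $b_\alpha=e_\alpha+tf_\alpha$. Lift $t$ to $t'\in A'_{2\alpha}$ and put $b'_\alpha=e_\alpha+t'f_\alpha$.

On the simple $\mathfrak s$-module of dimension $k$, the characteristic polynomial $p_k\in A[Z]$ of $b_\alpha$ is given by
$$
p_0=1,\qquad p_1=Z,\qquad p_{k+2}=\bigl(Z^2-(k+1)^2t\bigr)p_k.
$$
The lowest weight vector is cyclic, so this module, tensored with $A$, is $A[Z]/(p_k)$ with $Z$ acting as $b_\alpha$. Suppose $k\equiv n$ modulo $2$. Then the kernel of $p_n$ on this module is everything if $k\leq n$, and is generated by $p_k/p_n$ otherwise. The same holds over $A'$, so every element of this kernel lifts to the corresponding kernel over $A'$.

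Fix $\beta\neq\alpha$, let $n=n_{\alpha\beta}$, and write $b_\beta=e_\beta+af_\alpha+z$ with $a\in A_{\alpha+\beta}$ and $z\in\fn_i^-\otimes A$. The operator $p_n(\ad b_\alpha)$ kills $e_\beta$ and preserves $\fn_i^-\otimes A$. If $a\neq0$, then $\pair{\alpha+\beta}{\alpha}=3-n$ is even, and this operator sends $f_\alpha$ to $h_\alpha$ (if $n=1$) or to $0$ (if $n=3$). As $\C h_\alpha+\fn^-$ meets $\fh$ trivially, we obtain
$$
p_n(\ad b_\alpha)b_\beta\in\fh_v\cap\bigl((\C h_\alpha+\fn^-)\otimes A\bigr)=0.
$$
The eigenvalues of $h_\alpha$ occurring in $b_\beta$ are congruent to $n-1$ modulo $2$. So $b_\beta$ involves only simple $\mathfrak s$-modules of dimension $k\equiv n$, and it has a lift $b'_\beta$ killed by $p_n(\ad b'_\alpha)$. This operator is homogeneous, so we may take $b'_\beta$ of weight $\beta$. Since $p_n\equiv Z^n$ modulo $t'$, we get $(\ad b'_\alpha)^nb'_\beta\in A'_+\fE$.
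\end{proof}

\begin{proof}[Proof of Proposition~\ref{lifting}]
Suppose that $v$ has no admissible lift. By Lemma~\ref{split}, $\fe$ does not split, and this remains true after the substitutions of Lemma~\ref{normal}.

We claim that $\pair{\gamma}{\alpha}\geq2$ for some $i$ and some $\alpha\in S_i$. Otherwise, choose $i$ with $\gamma_i>0$. By Lemmas~\ref{vanishing} and~\ref{local}, all $\theta_{\alpha\beta}$ can be taken in $M_i$. One of them is non-zero by Lemma~\ref{serre}(i). Then (\ref{shape}) holds, which contradicts Lemma~\ref{small}.

Fix such $i$ and $\alpha$, and bring $b_\alpha$ to the form~(\ref{normalform}). By Lemma~\ref{serre}(ii), for every choice of lifts there is $\beta\neq\alpha$ with $\theta_{\alpha\beta}\neq0$. Lemma~\ref{double} thus shows that $a_\alpha=0$, and Lemma~\ref{linear} provides $\delta\in D(\alpha)\setminus\{\alpha\}$ with
$$
\gamma-\alpha-\delta\in\N\Sigma\setminus\{0\}.
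$$
In particular $\Phi_i$ has at least two elements. By Lemmas~\ref{vanishing} and~\ref{local}, there are lifts for which all $\theta_{\alpha\beta}$ lie in $M_i$. Hence (\ref{shape}) holds with our $\alpha$ and some $\beta$. This contradicts Lemma~\ref{large}.
\end{proof}

\subsection{Proof of Theorem~\ref{smoothness}}

Choose $L$-eigenvectors $w_1,\ldots,w_r\in V$ whose classes form a basis of $(V/M)^H$. Grade $R=\C[t_1,\ldots,t_r]$ by giving $t_j$ the weight opposite to that of $w_j$. The vector $v_0+\sum t_jw_j$ is admissible over $R/R_+^2$. Applying Proposition~\ref{lifting} to one monomial at a time, we lift it to $R/R_+^k$ for every $k$. For $\mu$ a root or zero, the components of weight $\mu$ of $V\otimes R$ and $\fg\otimes R$ involve only finitely many monomials. Taking $k$ large, we therefore obtain an admissible vector over $R$ itself:
$$
v=v_0+\sum t_jw_j+(\text{terms of higher order}).
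$$
For every $a\in\mathbb A^r$ we have $\fg v(a)=\mathfrak b^-v(a)$, so $B^-v(a)$ is dense in $Gv(a)$.

Let $\mathfrak X\subset V\times\mathbb A^r$ be the closure of the set of points $(gv(a),a)$, with its reduced structure. For $\lambda\in\Lambda^+$, the multiplicity module $\mathcal R_\lambda$ of $V(\lambda)^*$ in $\C[\mathfrak X]$ is the $R$-module of $B^-$-eigenfunctions of weight $-\lambda$. By the density just noted, evaluation at $v$ embeds $\mathcal R_\lambda$ in $R$. The group $T\cap H$ fixes every $v(a)$, so $\mathcal R_\lambda=0$ unless $\lambda\in\Z\Gamma\cap\Lambda^+=\Gamma$. For $\lambda=\sum k_i\lambda_i\in\Gamma$, consider $\prod\xi_i^{k_i}\in\mathcal R_\lambda$, where $\xi_i\in V^*$ is the coefficient of $v_{\lambda_i}$. Its value at $v$ is $1$, because $\xi_i(v)\in R_0=\C$. Hence $\mathcal R_\lambda\simeq R$.

Thus $\mathfrak X$ is a family of type $\Gamma$. Its fiber over $0$ contains $X_0$ and has the same multiplicities, so it equals $X_0$. We get a morphism $\psi:\mathbb A^r\to\Hilb^G_\Gamma$ with $\psi(0)=X_0$. Since $\mathfrak X$ contains the section $v$, the composite of $d\psi_0$ with the injection~(\ref{evaluation}) sends $\partial/\partial t_j$ to the class of $w_j$, up to sign. Therefore $d\psi_0$ is bijective.

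The completed local ring of $\Hilb^G_\Gamma$ at $X_0$ is consequently a quotient of $\C[[t_1,\ldots,t_r]]$, and it also surjects onto this ring. A surjective endomorphism of a noetherian ring is injective, so the two rings are isomorphic. \qed

\end{document}
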